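# Stanton's Conjecture on Fake Gaussian Sequences Has at Most Finitely Many Exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence $(a_1,\dots,a_n)$ of nonnegative integers is called fake Gaussian if $\prod_i\big((1-q^{m+i})/(1-q^i)\big)^{a_i}$ is a polynomial for every $m\ge1$. Stanton conjectured that these polynomials have nonnegative coefficients when the sequence is symmetric. We prove this for all but finitely many pairs formed by a sequence and an integer $m$. The main tool is the inequality $|P(z)|\le P(|z|)$, which we establish for the Poincaré polynomial of every regular weight system. It holds even when no isolated singularity has the given weights.

*Key words:* fake Gaussian sequences; weight systems; positivity

*Mathematics Subject Classification:* 05A30; 05A16; 32S25

## 1 Introduction

R.P. Stanley [Sta] studied the graded posets for which the order-reversing maps to $\{0,1,\dots,m\}$ have a product generating function for every $m$. For a connected poset of this kind with rank sizes $\mathbf a=(a_1,\dots,a_n)$, the product is
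$$
F(\mathbf a,m;q)=\prod_{i=1}^n\left(\frac{1-q^{m+i}}{1-q^i}\right)^{a_i}. \tag{1.1}
$$
These *Gaussian posets* include the minuscule posets [Pr]. The $q$-binomial coefficients and MacMahon's formula for boxed plane partitions are the simplest instances of (1.1).

D. Stanton [St] asked what survives when the poset is forgotten. A sequence $\mathbf a$ of nonnegative integers with $a_n\neq0$ is *fake Gaussian* if (1.1) is a polynomial for all $m\ge1$. It is *symmetric* if $a_i=a_{n+1-i}$. Stanton's conjecture, in the form considered here, says that $F(\mathbf a,m;q)$ has nonnegative coefficients for every symmetric fake Gaussian sequence and every $m$.

Our main result is the following.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $\mathbf a$ be a symmetric fake Gaussian sequence, let $m\geq1$, and suppose that the degree $\Delta=m(a_1+\dots+a_n)$ is at least $C$. Then the coefficients of $q^0,q^1,\dots,q^\Delta$ in $F(\mathbf a,m;q)$ are all positive.*

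*In particular, Stanton's conjecture holds for all but finitely many pairs $(\mathbf a,m)$.*

Thus the conjecture holds for all sequences once $m\ge C$. Outside a finite list of sequences, it holds for all $m$.

The proof uses weight systems. A *weight system* consists of integers $1\le w_1\le\dots\le w_\nu<N/2$, where $N$ is an integer and $\nu\geq1$. Put
$$
k_i=N-w_i,\qquad P(q)=\prod_{i=1}^\nu\frac{1-q^{k_i}}{1-q^{w_i}}.
$$
Following K. Saito [Sa], we call the system *regular* if $P$ is a polynomial. Counting cyclotomic factors shows that this means
$$
\#\{i: d\mid w_i\}\le\#\{i: d\mid k_i\}\qquad\text{for all } d\ge1. \tag{1.2}
$$

**Theorem 1.2.** *For every regular weight system, $|P(z)|\le P(|z|)$ for all $z\in\mathbb C$. If $w_1=1$, then all sufficiently high powers of $P$ have positive coefficients.*

**Remark 1.3.** We have not computed $C$ or examined the pairs of smaller degree. Theorem 1.1 therefore falls short of the whole conjecture by these finitely many cases. Gatzweiler and Krattenthaler [GK] have proposed a stronger statement, in which (1.1) is assumed to be a polynomial only for the given $m$. Theorems 1.2 and 3.1 apply in that setting, but they do not settle it.

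**Remark 1.4.** Symmetry cannot be omitted from the conjecture. Stanton's sequence $(1,3,1,1,1,1,1,1,2,1,1,1,1,1,1,1,1)$ is fake Gaussian. For $m=1$ it gives
$$
\frac{(1-q^3)^2(1-q^{10})(1-q^{18})}{(1-q)(1-q^2)^2(1-q^9)},
$$
in which $q^7$ has coefficient $-1$.

The usual way to prove positivity for such a product is to realize it as the Hilbert series of a complete intersection. See [BS, GLY] for this approach. It settles the conjecture when $m$ is large compared with $n$, for example when $m\geq n^2$. This leaves a growing range of $m$ for each length $n$. It also cannot apply to all regular weight systems, as Ivlev's example shows [AGV, HZ].

Our argument is analytic. The saddle point method was applied to products of binomials by Odlyzko and Richmond [OR]. The relation between the inequality $|P(z)|\le P(|z|)$ and positivity of high powers goes back to De Angelis [DA]. The new points are that (1.2) alone forces this inequality, and that the resulting estimates are uniform over all symmetric fake Gaussian sequences.

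The inequality is proved in Section 2. Sections 3 and 4 give asymptotic formulas for the coefficients of $P$, for many weights and for boundedly many weights respectively. Section 5 describes the weight systems arising from fake Gaussian sequences, and Section 6 completes the proof of Theorem 1.1. Appendix A recalls the complete intersection criterion for comparison.

For a regular weight system we write
$$
P(q)=\sum_{D=0}^{\Delta}p_Dq^D,\qquad \nu(x)=\#\{i:w_i\le x\}.
$$
We have $p_D=p_{\Delta-D}$. If $w_1=1$ and $D<N/2$, then $p_D>0$, since all $k_i$ exceed $N/2$. Hence, when $w_1=1$, positivity only has to be proved for
$$
N/2\le D\le\Delta/2. \tag{1.3}
$$
The notation $X\ll Y$ means $|X|\le\text{const}\cdot Y$, and $X\asymp Y$ means $X\ll Y\ll X$.

## 2 An inequality for regular weight systems

In this section, we compare the values of $P$ on a circle with its value on the positive axis. Let $\tau>0$, $r=e^{-\tau}$ and $z=re^{2\pi it}$. For real $x>0$ set
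$$
H(x,t)=\frac{\sin(\pi xt)}{\sinh(x\tau/2)},\qquad G(x,t)=1+H(x,t)^2 .
$$
For integers $x\geq1$ we have $|1-z^x|^2=(1-r^x)^2G(x,t)$. Therefore
$$
\frac{|P(z)|^2}{P(r)^2}=\prod_{i=1}^\nu\frac{G(k_i,t)}{G(w_i,t)}. \tag{2.1}
$$

The product expansion
$$
H(x,\delta)=\frac{2\pi\delta}{\tau}\prod_{j\ge1}\frac{1-x^2\delta^2/j^2}{1+x^2\tau^2/(2\pi j)^2} \tag{2.2}
$$
shows that, in the range $0\le x\delta\le1$, both $H(x,\delta)$ and $G(x,\delta)$ are nonnegative, nonincreasing and convex as functions of $x^2$. Indeed, every factor has these three properties, and they are preserved under multiplication. We also have the duplication formula
$$
G(2x,\delta)=G(x,\delta)\left(1-\frac{\sin^2(\pi x\delta)}{\cosh^2(x\tau/2)}\right). \tag{2.3}
$$

Put
$$
\delta_i=\operatorname{dist}\big(t,w_i^{-1}\mathbb Z\big),\qquad \delta_i^*=\min(\delta_i,1/N),\qquad G_0=G(N/2,1/N).
$$

**Theorem 2.1.** *For a regular weight system,*
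$$
\prod_{i=1}^\nu G(k_i,t)\le\prod_{i=1}^\nu G(N/2,\delta_i^*). \tag{2.4}
$$
*Moreover, $G(N/2,\delta_i^*)\le G(w_i,t)$ for every $i$.*

We shall assign numerators to weights by means of the fractions close to $t$. A numerator may be claimed by two different fractions. We treat this situation in Section 2.1 and carry out the assignment in Section 2.2.

### 2.1 The case of two fractions

**Lemma 2.2.** *Let $N/2<k<N$ and $0<\delta\le\delta'<1/N$, with $\delta+\delta'=1/k$. Then*
$$
G(k,\delta)\,G_0\le G(N/2,\delta)\,G(N/2,\delta').
$$

*Proof.* Put
$$
\lambda=\frac{2k}N,\qquad \omega=\frac{\lambda^2-1}3,\qquad \alpha=\frac{\pi N\delta}2,\qquad \beta=\frac{\pi N\delta'}2 .
$$
Then $1<\lambda<2$, $0<\alpha\le\beta<\pi/2$ and $\alpha+\beta=\pi/\lambda$. We first show that
$$
\cos^2\beta\le\omega\sin^2\alpha. \tag{2.5}
$$
Since $\cos(\pi/\lambda)<0$ and $\alpha\le\pi/(2\lambda)$,
$$
0<\frac{\cos\beta}{\sin\alpha}=\sin\frac\pi\lambda+\cos\frac\pi\lambda\,\cot\alpha\le\cot\frac{\pi}{2\lambda}.
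$$
The even function $1/\sin^2x-1/x^2$ has nonnegative Taylor coefficients. Hence $\cot^2(\pi/(2\lambda))$ is a convex function of $\lambda^2\in[1,4]$. Its values at the endpoints are $0$ and $1$, so it is at most $\omega$. This proves (2.5).

Now $k^2=(1-\omega)(N/2)^2+\omega N^2$. Convexity, (2.3) and (2.5) give
$$
\begin{aligned}
G(k,\delta)&\le(1-\omega)G(N/2,\delta)+\omega G(N,\delta)\\
&=G(N/2,\delta)\left(1-\frac{\omega\sin^2\alpha}{\cosh^2(N\tau/4)}\right)
\le G(N/2,\delta)\left(1-\frac{\cos^2\beta}{\cosh^2(N\tau/4)}\right).
\end{aligned}
$$
The last bracket equals $G(N/2,\delta')/G_0$. $\square$

### 2.2 The general case

*Proof of Theorem 2.1.* Call $i$ *near* if $\delta_i<1/N$, and *far* otherwise. For a near index $i$, let $\xi_i\in w_i^{-1}\mathbb Z$ be the point with $|t-\xi_i|=\delta_i$.

If $\xi_i$ has reduced denominator $d$, then $d\mid w_i$. By (1.2) we can therefore choose a map $\psi$ from the near indices to $\{1,\dots,\nu\}$ such that $k_{\psi(i)}\xi_i\in\mathbb Z$, and such that $\psi$ is injective on each set $\{i:\xi_i=\xi\}$.

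Suppose that $\psi(i)=\psi(i')=j$ with $i\ne i'$. Then $\xi_i$ and $\xi_{i'}$ are distinct points of $k_j^{-1}\mathbb Z$, both at distance less than $1/N<1/k_j$ from $t$. So they lie on opposite sides of $t$, and $\delta_i+\delta_{i'}=1/k_j$. In particular, every fibre of $\psi$ has at most two elements. There are three cases.

- If $\psi^{-1}(j)$ is empty, then $G(k_j,t)\le1+\sinh^{-2}(k_j\tau/2)\le G_0$.
- If $\psi^{-1}(j)=\{i\}$, then $G(k_j,t)=G(k_j,\delta_i)\le G(N/2,\delta_i)$ by (2.2).
- If $\psi^{-1}(j)=\{i,i'\}$, then $G(k_j,t)\le G(N/2,\delta_i)G(N/2,\delta_{i'})/G_0$ by Lemma 2.2.

The number of empty fibres minus the number of two-element fibres equals the number of far indices. Multiplying over $j$ gives (2.4).

Finally, $w_i\delta_i\le1/2$ and $w_i<N/2$. Hence
$$
G(w_i,t)=G(w_i,\delta_i)\ge G(w_i,\delta_i^*)\ge G(N/2,\delta_i^*).\qquad\square
$$

By (2.1), we obtain $|P(z)|\le P(|z|)$ for $0<|z|<1$. Continuity and the identity $P(z)=z^\Delta P(1/z)$ extend this to all $z$. This is the first assertion of Theorem 1.2.

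The small weights give a definite saving in this inequality.

**Proposition 2.3.** *There is an absolute constant $c>0$ with the following property. Consider a regular weight system with $N\ge4$. Let $\tau\ge0$ and put*
$$
L=\max\{1,\min(N/4,1/\tau)\}.
$$
*Then*
$$
\frac{|P(z)|}{P(r)}\le\prod_{w_i\le L}\big(1+c\,rL^2\delta_i^2\big)^{-1/2}. \tag{2.6}
$$

*Proof.* By continuity we may assume $\tau>0$. Let $w=w_i\le L$, so that $w\le N/4$, and drop the index $i$. Put $S=\sinh^2(N\tau/8)$ and $s=\sin^2(\pi N\delta^*/4)$. Then
$$
H(N/2,\delta^*)^2=\frac{1-s}{1+S}\,H(N/4,\delta^*)^2\le\frac{1-s}{1+S}\,H(w,\delta)^2 ,
$$
and (2.3) gives
$$
G(N/2,\delta^*)=\frac{(S+s)(1+S-s)}{S(1+S)}.
$$
Consequently
$$
\frac{G(w,\delta)}{G(N/2,\delta^*)}\ge1+\frac{S}{1+S-s}H(w,\delta)^2\ge1+\tanh^2(N\tau/8)\,H(w,\delta)^2 .
$$

If $\tau\le1$, then $w\tau\le1$. So $H(w,\delta)\ge2\delta/\tau$, while $\tanh(N\tau/8)\gg L\tau$. If $\tau>1$, then $L=w=1$. So $H(w,\delta)^2\ge16r\delta^2$, while $\tanh(N\tau/8)\gg1$. In both cases the quotient is at least $1+crL^2\delta^2$.

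Now apply (2.1) and Theorem 2.1, bounding the contribution of each remaining weight by $1$. $\square$

## 3 Asymptotic formula I

In this section, we let the number of weights tend to infinity. Fix $K\ge2$, and consider regular weight systems with $w_1=1$ satisfying the following two conditions.

- **(A)** $\nu(2x)\le K\nu(x)$ for all real $x\ge1$.
- **(B)** Either $w_2\le K$, or else both $w_2\le KN^{3/4}$ and $\nu(x)\le Kx/w_2$ for all $x\ge w_2$.

Implied constants in this section may depend on $K$.

**Theorem 3.1.** *If $\nu$ is sufficiently large in terms of $K$, then $p_0,\dots,p_\Delta$ are positive.*

Put $f(s)=\log P(e^{-s})$. We have $-f'(0)=\Delta/2$, and $f'(\tau)\to0$ as $\tau\to\infty$. So for $D$ in the range (1.3) we can choose $\tau\ge0$ with $-f'(\tau)=D$. Let $r$ and $L$ be as in Proposition 2.3, and put
$$
J=\nu(L),\qquad \sigma^2=f''(\tau).
$$

**Lemma 3.2.** *Let $N\ge4$. For $b=1,2,3$ and $|t|\le1/(16L)$ we have*
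$$
f^{(b)}(\tau-2\pi it)\ll rJL^b. \tag{3.1}
$$
*Moreover, $D\ll rJL$ and $\sigma^2\asymp rJL^2$.*

*Proof.* Write $s=\tau-2\pi it$. Suppose first that $\tau\le4/N$. Then $L=N/4$, $r\ge e^{-1}$, and $\nu\le KJ$ by (A). The function $\ell(y)=\log((1-e^{-y})/y)$ is holomorphic for $|y|<2\pi$, and
$$
f(s)=\text{const}+\sum_i\big(\ell(k_is)-\ell(w_is)\big).
$$
Since $N|s|\le4+\pi/2<2\pi$, we obtain (3.1).

Suppose next that $\tau>4/N$, so that $L=\max(1,1/\tau)$. For $x\ge1$,
$$
\left|\frac{d^b}{ds^b}\log(1-e^{-xs})\right|\le x^b\sum_{j\ge1}j^{b-1}e^{-jx\tau}\ll rL^be^{-x/(2L)} .
$$
Here the middle expression is $\ll\tau^{-b}e^{-x\tau/2}$ when $\tau\le1$, and $\ll re^{-x/2}$ when $\tau>1$. Splitting the weights into dyadic ranges and using (A), we get $\sum_ie^{-w_i/(2L)}\ll J$. Since $k_i>w_i$, (3.1) follows.

The cases $b=1,2$ give the upper bounds for $D$ and $\sigma^2$. Comparing the terms of order $t^2$ in (2.6) gives $\sigma^2\gg rJL^2$. $\square$

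**Proposition 3.3.** *Consider a sequence of such weight systems with $N\ge4$ and $\nu\to\infty$, and integers $D\to\infty$ satisfying (1.3). Then*
$$
p_D\sim\frac{r^{-D}P(r)}{\sqrt{2\pi}\,\sigma}.
$$

*Proof.* We first show that $rJ\to\infty$. If $\tau>1$, then $L=1$ and $rJ\gg D$. If $\tau\le1$, then $r\asymp1$ and $N\le2D\ll JL$. With $\gamma=\log_2K$, condition (A) then gives $\nu\ll(N/L)^\gamma J\ll J^{\gamma+1}$. So $rJ\to\infty$, and hence $\sigma/L\to\infty$.

By Cauchy's formula,
$$
\frac{p_Dr^D}{P(r)}=\int_{-1/2}^{1/2}\varphi(t)\,dt,\qquad \varphi(t)=e^{-2\pi iDt}\,\frac{P(re^{2\pi it})}{P(r)}.
$$
For fixed real $y$, Lemma 3.2 gives
$$
\varphi(y/\sigma)=\exp\big({-2\pi^2y^2}+O(|y|^3(rJ)^{-1/2})\big)\longrightarrow e^{-2\pi^2y^2}.
$$

Fix an integer $T\ge1$. Put $x=\max(1,L/(2T))$ and $t_0=1/(2x)=\min(1/2,T/L)$. For $|t|\le t_0$ and $w_i\le x$ we have $\delta_i=|t|$. By (A), the number of these weights is at least $c_TJ$ for some $c_T>0$. Since $L|t|\le T$, the bound (2.6) gives $|\varphi(t)|\le\exp(-c_T'\sigma^2t^2)$ with $c_T'>0$. Dominated convergence yields
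$$
\sigma\int_{-t_0}^{t_0}\varphi(t)\,dt\longrightarrow\frac1{\sqrt{2\pi}} .
$$
Since $T$ is arbitrary, it remains to prove that eventually
$$
\sigma\int_{t_0}^{1/2}|\varphi(t)|\,dt\ll T^{-1/8}, \tag{3.2}
$$
with a constant independent of $T$.

We may assume $L>2T$, since otherwise $t_0=1/2$. Then $r\asymp1$ and $\sigma\asymp L\sqrt J$. We may also assume $J\ge4$, so that $w_2\le L$. We claim that
$$
w_2\ll L^{6/7}. \tag{3.3}
$$
This is clear if $w_2\le K$. In the other case of (B), it follows from
$$
w_2^{4/3}\ll N\ll JL\ll L^2/w_2 .
$$

Cover $[t_0,1/2]$ by the intervals $I_j=[j/L,(j+1)/L]$ with $T\le j\le L/2$. Put $R=L/w_2\ge1$. On $I_j\cap[0,1/2]$, the factors of (2.6) belonging to $w_1$ and $w_2$ have product
$$
\ll\frac1{j\,(1+\operatorname{dist}(j,R\mathbb Z))}.
$$
For the other factors we use Hölder's inequality, as in Esseen's estimate for concentration functions [Es]. Each $\delta_i$ with $i\le J$ has period $1/w_i\ge|I_j|$ as a function of $t$. Hence
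$$
\int_{I_j}\prod_{i=3}^J\big(1+crL^2\delta_i^2\big)^{-1/2}dt\le\int_{\mathbb R}\big(1+crL^2y^2\big)^{-(J-2)/2}dy\ll\frac1{L\sqrt J}\ll\frac1\sigma .
$$

Now group the indices $j$ according to the nearest multiple $lR$, where $0\le l\le w_2$. The group $l=0$ contributes $\ll\sum_{j\ge T}j^{-2}$ to the left side of (3.2). For $l\ge1$ we have $j\ge lR/2$, so this group contributes $\ll\log(2R)/(lR)$. By (3.3), the total is
$$
\ll\frac1T+\frac{\log(2R)\log(2w_2)}R\ll\frac1T+\frac{\log^2(2L)}{L^{1/7}}\ll T^{-1/8}.\qquad\square
$$

*Proof of Theorem 3.1.* Otherwise there is a sequence with $\nu\to\infty$ and $p_D\le0$, where $D$ satisfies (1.3). We have $N\ge4$, since $P=(1+q)^\nu$ when $N=3$. By Proposition 3.3, $D$ is bounded, and hence so is $N$.

We may then assume that $D$ is fixed. By (A), $\nu(1)\asymp\nu$. Write
$$
P=(1-q)^{-\nu(1)}\prod_{j\ge2}(1-q^j)^{e_j},\qquad |e_j|\le\nu .
$$
It follows that $p_D=\nu(1)^D/D!+O(\nu^{D-1})$. This is eventually positive, a contradiction. $\square$

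To finish the proof of Theorem 1.2, repeat every weight of a fixed system $M\ge2$ times. The new system has polynomial $P^M$ and has $w_1=w_2=1$. It satisfies (A) with a constant independent of $M$, so Theorem 3.1 applies.

## 4 Asymptotic formula II

In this section, the number of weights stays fixed. The Gaussian density is then replaced by a spline.

**Theorem 4.1.** *Consider a sequence of regular weight systems with $w_1=1$, $\nu$ fixed and $N\to\infty$. Suppose that each ratio $w_i/N$ tends to $0$ or to $1/2$. Then eventually $p_0,\dots,p_\Delta$ are positive.*

*Proof.* Let $w_1,\dots,w_b$ be the weights which are $o(N)$. Let $i>b$. For large $N$, the only multiple of $w_i$ between $N/2$ and $N$ is $2w_i$. By (1.2), it occurs among the $k_j$ at least as often as $w_i$ occurs among the weights. Hence
$$
P(q)=\prod_{i>b}(1+q^{w_i})\prod_{i=1}^b\frac{1-q^{k_i'}}{1-q^{w_i}}, \tag{4.1}
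$$
where $k_1',\dots,k_b'\in(N/2,N)$ are the remaining numerator exponents.

If $b=1$, the second product is $1+q+\dots+q^{k_1'-1}$. Since $k_1'>w_i$ for all $i$, the assertion is clear.

Let $b\ge2$, and suppose that $p_D\le0$ along a subsequence, with $D$ as in (1.3). We may assume that $k_i'/N\to\kappa_i\in[1/2,1]$ and $D/N\to x_0$. Put $W=w_2\cdots w_b$ and $U=w_2+\dots+w_b=o(N)$.

For $x\in\mathbb Z$, let $g(x)$ be the coefficient of $q^x$ in $\prod_{i\le b}(1-q^{w_i})^{-1}$. It counts the points $y\in\mathbb Z_{\ge0}^{b-1}$ with $\sum_{i=2}^bw_iy_i\le x$. Attaching a unit cube to each point and comparing volumes, we get
$$
x_+^{b-1}\le(b-1)!\,W g(x)\le(x+U)_+^{b-1},\qquad x_+=\max(x,0).
$$
Expanding the other factors of (4.1), we obtain
$$
\frac{Wp_D}{N^{b-1}}\longrightarrow\sum_{j=0}^{\nu-b}\binom{\nu-b}{j}B(x_0-j/2), \tag{4.2}
$$
where
$$
B(x)=\frac1{(b-1)!}\sum_{I\subset\{1,\dots,b\}}(-1)^{|I|}\Big(x-\sum_{i\in I}\kappa_i\Big)_+^{b-1}.
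$$

The function $B$ is the convolution of the indicator functions of the intervals $[0,\kappa_i]$. It is therefore nonnegative, and it is positive on $(0,\kappa)$, where $\kappa=\sum_i\kappa_i\ge1$. So the right side of (4.2) is positive whenever
$$
0<x_0<\kappa+(\nu-b)/2=\lim\Delta/N .
$$
By (1.3), $x_0$ lies in this interval. This contradicts $p_D\le0$. $\square$

## 5 Weight systems of fake Gaussian sequences

In this section, we fix a symmetric fake Gaussian sequence $\mathbf a$ and derive the properties needed in Sections 3 and 4. Put $h=n+1$, and put $a_i=0$ for $i\notin[1,n]$. Then $a_i=a_{h-i}$ for all $i\in\mathbb Z$.

Count the $d$-th cyclotomic factors in (1.1), and let $m$ vary. This gives
$$
\sum_{i\equiv\rho\ (\mathrm{mod}\ d)}a_i\ \ge\sum_{i\equiv0\ (\mathrm{mod}\ d)}a_i\qquad\text{for all } d\ge1,\ \rho\in\mathbb Z. \tag{5.1}
$$

**Lemma 5.1.** *We have $a_1\le a_2\le\dots\le a_{\lfloor h/2\rfloor}$. Moreover, $a_{i+j}\le a_i+a_j$ whenever $i,j\ge0$ and $i+j\le h/2$.*

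*Proof.* Let $1\le s\le h/2$ and take $d=h-s$. For $1\le\rho<d$, inequality (5.1) reads $a_\rho+a_{s-\rho}\ge a_s$. Taking $\rho<s$ gives subadditivity. Taking $\rho=s+1\le h/2$ gives monotonicity. $\square$

Put $A=\max_ia_i$, and put $u_s=\min\{i:a_i\ge s\}$ for $1\le s\le A$. Then $1=u_1\le\dots\le u_A\le h/2$, and $\mathbf a$ is the sum of the indicator functions of the intervals $[u_s,h-u_s]$. With $v_s=h+1-u_s$, telescoping gives
$$
F(\mathbf a,m;q)=\prod_{s=1}^A\prod_{i=0}^{m-1}\frac{1-q^{v_s+i}}{1-q^{u_s+i}}. \tag{5.2}
$$
Cancel the common factors for each $s$. We find that $F(\mathbf a,m;q)=P(q)$ for the regular weight system with $N=h+m$ and weights
$$
u_s+i,\qquad 1\le s\le A,\quad 0\le i<\min(m,v_s-u_s). \tag{5.3}
$$
An integer $j<N/2$ occurs among these weights $a_j-a_{j-m}$ times. We also note that
$$
w_1=1,\qquad \nu\ge A,\qquad \nu\ge\min(m,n). \tag{5.4}
$$

**Lemma 5.2.** *This weight system satisfies (A) with $K=64$.*

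*Proof.* For integers $l<N/2$ we have $\nu(l)=a_l+a_{l-1}+\dots+a_{l-m+1}$. Let $x\ge1$ be an integer, and put $y=\min(x,\lfloor h/2\rfloor)$.

By Lemma 5.1, $a_j\ge a_y/2$ for $y/2\le j\le y$. Hence
$$
\nu(x)\ge\nu(y)\ge\tfrac14\min(m,y)\,a_y .
$$
On the other hand, $\nu(4x)$ is a sum of at most $\min(m,4x,n)\le4\min(m,y)$ nonzero terms $a_j$ with $j\le4x$. Each of them is at most $4a_y$, again by Lemma 5.1. Thus $\nu(4x)\le64\nu(x)$. For real $x\ge1$, use $2x\le4\lfloor x\rfloor$. $\square$

The next lemma uses the polynomiality of (5.2) for many values of $m$ at once.

**Lemma 5.3.**

(i) *Let $\varepsilon>0$. If $u_s\ge\varepsilon h$, then $u_s\ge h/2-3^{A/\varepsilon}$.*

(ii) *If $a_1=1$ and $A\ge3$, then $u_{s+1}-u_s\ge u_2-1$ for $1\le s<A$, and $u_2\le2h^{3/4}$.*

*Proof.* Let $u$ be one of $u_1,\dots,u_A$, and let $j\ge1$. For $m=j+1$, the denominator of (5.2) contains $1-q^{u+j}$. So there are $s$, $0\le i\le j$ and an integer $\alpha\ge1$ with $v_s+i=\alpha(u+j)$. Equivalently,
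$$
(\alpha-1)j\le v_s-\alpha u\le\alpha j. \tag{5.5}
$$
We say that $(s,\alpha)$ *serves* $j$ if (5.5) holds. We then have the following facts.

- Always $\alpha\le h/u$.
- If $\alpha=1$, then $u+j\ge v_s>h/2$.
- If $\alpha\ge2$, the ratio of any two integers served by $(s,\alpha)$ is at most $\alpha/(\alpha-1)\le2$.

(i) Let $u\geq\varepsilon h$. There are at most $A/\varepsilon$ possible pairs with $\alpha\ge2$. Each of them serves at most one of the integers $3^l$, $0\le l\le\lfloor A/\varepsilon\rfloor$. So one of these integers is served by a pair with $\alpha=1$. This proves (i).

(ii) Put $g=u_2-1\ge1$, so that $a_1=\dots=a_g=1$. If $u_{s+1}-u_s<g$, then Lemma 5.1 gives
$$
s+1\le a_{u_{s+1}}\le a_{u_s-1}+a_{u_{s+1}-u_s+1}\le s,
$$
which is absurd. Hence the $u_s$ are at mutual distance at least $g$, and so are the $v_s$.

Take $u=u_2$ and $M=\lfloor h/u\rfloor$. We claim that $g\le3M^3$, and may assume $g>M^2$. Consider the integers $j$ with $M\le j<g/M$. Since $u+g\le u_3\le h/2$, they can only be served by pairs with $2\le\alpha\le M$.

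For these $j$, (5.5) gives $\alpha u\le v_s<\alpha u+g$. So at most one $s$ occurs for each $\alpha$. The sum of $1/j$ over the integers in our range served by this pair is at most $1/M+\log(\alpha/(\alpha-1))$. Summing over $\alpha$, we obtain
$$
\log\frac g{M^2}\le\sum_{M\le j<g/M}\frac1j\le1+\log M .
$$
This proves the claim. Therefore $u\le2g\le6(h/u)^3$, which gives $u\le2h^{3/4}$. $\square$

## 6 Positivity for fake Gaussian sequences

We now combine the results of Sections 3, 4 and 5.

*Proof of Theorem 1.1.* By Lemma 5.1, $a_i\ge1$ for $1\le i\le n$. So only finitely many pairs $(\mathbf a,m)$ have degree below a given bound, and the second assertion follows from the first.

Suppose that the first assertion fails. Then there is a sequence of pairs with $\Delta\to\infty$, each having a coefficient $p_D\le0$ with $0\le D\le\Delta$. Consider the weight systems (5.3). Since $\Delta\le\nu N$, we may pass to a subsequence of one of the following two kinds.

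*Case 1: $\nu\to\infty$.* Condition (A) holds with $K=64$ by Lemma 5.2. We check (B), assuming $\nu\ge3$.

If $a_1\ge2$, then $w_2=1$. If $a_1=1$ and $m\ge2$, then $n\ge2$, and (5.3) gives $w_2=2$. If $a_1=m=1$, then the weights are $u_1,\dots,u_A$, and $A=\nu\ge3$. In this case Lemma 5.3(ii) gives $w_2\le2N^{3/4}$ and
$$
\nu(x)\le1+\frac{x}{w_2-1}\le\frac{3x}{w_2}\qquad(x\ge w_2).
$$
Thus (B) always holds, and we obtain a contradiction with Theorem 3.1.

*Case 2: $\nu$ is fixed and $N\to\infty$.* We may assume that every ratio $w_i/N$ converges. By (5.4), $A$ is bounded, and we may assume that $n$ or $m$ is bounded.

If $n$ is bounded, then so are all the weights. If $m$ is bounded, then $h\sim N$, and every weight has the form $u_s+O(1)$. By Lemma 5.3(i), each ratio $w_i/N$ then tends to $0$ or to $1/2$. In both situations we obtain a contradiction with Theorem 4.1. $\square$

## Appendix A. Weight systems and complete intersections

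We recall the algebraic criterion mentioned in the introduction. It is not used in the proofs above.

Give the variables $x_1,\dots,x_\nu$ the degrees $w_1,\dots,w_\nu$. Suppose that, for every subset $I\subset\{1,\dots,\nu\}$, at least $|I|$ of the $k_j$ lie in the semigroup generated by $\{w_i:i\in I\}$. Then generic weighted homogeneous polynomials of degrees $k_1,\dots,k_\nu$ form a regular sequence. In this case $P$ is the Hilbert series of the quotient ring, and so it has nonnegative coefficients. See [Ko, HZ, GLY].

A semigroup generated by integers in $[1,n]$ contains every multiple of their greatest common divisor which is at least $n^2$. So for the products (1.1) with $m\ge n^2$, the criterion follows from (1.2).

In general it does not follow from (1.2). Ivlev's system has $N=265$ and weights $1,24,33,58$. It is regular, but only one of the numbers $264,241,232,207$ lies in the semigroup generated by $24$ and $33$. The criterion also fails for every repetition of this system, whereas Theorem 1.2 applies to it.
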